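\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\hm}{h\text{-}m}
\newcommand{\gm}{g\text{-}m}
\def\cq{\hfill$\square$\medskip}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{\bf The Hausdorff measure of uniform spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact Hausdorff measure function for the scaling limits of the uniform spanning trees of $\Z^2$ and $\Z^3$, and we show that their volume measures are Hausdorff measures. In the plane the function is $r^{8/5}(\log\log 1/r)^{2/5}$. In space its form depends on the position of the growth exponent $\beta$ of loop-erased random walk relative to $3/2$. We also prove that $r^\beta(\log\log 1/r)^{1-\beta/3}$ is an exact Hausdorff measure function for the scaling limit of three-dimensional loop-erased random walk. The proofs yield sharp tail estimates and a law of the iterated logarithm for the volume of balls.
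\end{abstract}

\section{Introduction}

This paper determines the Hausdorff measure of two continuous random trees, the scaling limits of the uniform spanning tree in dimensions two and three. Our starting point is the theorem of Duquesne and Le Gall \cite{DLG} that the uniform measure on Aldous' continuum random tree (the CRT) is a multiple of the Hausdorff measure with gauge $r^2\log\log 1/r$. The CRT is the scaling limit of the uniform spanning tree on tori of dimension at least five \cite{PR,ANS}, so their theorem answers the question in high dimension. Their arguments rest on the coding by a Brownian excursion or, for stable trees, on the branching property. Neither tool is available in low dimension, where subtrees compete for space.

Let $d\in\{2,3\}$ and let $U$ be the uniform spanning tree of $\Z^d$, the weak limit of the uniform spanning trees of large boxes. It is a.s.\ a tree with one end \cite{Pem}. We write $d_U$ for its graph distance and $B_U(x,r)$ for its closed balls. Let $\beta$ be the growth exponent of loop-erased random walk, and set
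$$D=d/\beta.$$
When $d=2$, one has $\beta=5/4$ \cite{Ken}. When $d=3$, one has $1<\beta\le 5/3$ (see \cite{Sh1}), and simulations give $\beta\approx1.624$ \cite{W2}.

Equip $\Z^d$ with the distance $\delta^\beta d_U$, the counting measure multiplied by $\delta^d$, the map $x\mapsto\delta x$ and the root $0$. These objects are tight as $\delta\to0$ in the spatial Gromov-Hausdorff-Prokhorov topology \cite{BCK1,ACHS}. They converge when $d=2$ \cite{HS}, and they converge along $\delta=2^{-n}$ when $d=3$ \cite{ACHS}. We let $(\T,d_\T,\m,\phi,\rho)$ be any subsequential limit. Thus $\T$ is a locally compact $\R$-tree with root $\rho$ and volume measure $\m$, and $\phi:\T\to\R^d$ is continuous.

For large $u$, define two functions, inverse to each other up to constants, by
$$
(\Phi(u),\Psi(u))=
\begin{cases}
(u^{1/(d-D)},\ u^{d-D})&\text{if }D>d-1,\\
(u(\log u)^3,\ u(\log u)^{-3})&\text{if }D=d-1,\\
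(u,\ u)&\text{if }D<d-1.
\end{cases}
$$
The middle case means that $d=3$ and $\beta=3/2$. We denote by $\hm$ the Hausdorff measure with gauge $h$.

\begin{theorem}\label{tree}
For small $r>0$, set
$$h(r)=r^D\,\Psi\Big(\log\log\frac1r\Big).$$
There is a deterministic constant $C_0\in(0,\infty)$ such that a.s., for every Borel subset $A$ of $\T$,
$$\hm(A)=C_0\,\m(A).$$
\end{theorem}

In the plane, $h(r)=r^{8/5}(\log\log1/r)^{2/5}$. In space the theorem covers every possible value of $\beta$. If $\beta>3/2$, as the simulations indicate, then $h(r)=r^{3/\beta}\log\log1/r$, with the same correction as for the CRT.

We next consider the branches of the tree as subsets of $\R^3$. Write $[\sigma,\tau]$ for the arc of $\T$ between $\sigma$ and $\tau$.

\begin{theorem}\label{branch}
Let $d=3$. For small $r>0$, set
$$g(r)=r^\beta\Big(\log\log\frac1r\Big)^{1-\beta/3}.$$
There is a finite constant $C$ such that a.s., for all $\sigma,\tau\in\T$,
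$$C^{-1}d_\T(\sigma,\tau)\le \gm\big(\phi([\sigma,\tau])\big)\le C\,d_\T(\sigma,\tau).$$
\end{theorem}

The image of the infinite ray from $\rho$ is the scaling limit of infinite loop-erased random walk, whose construction goes back to Kozma \cite{Koz}. Hence $g$ is an exact Hausdorff measure function for this curve. Here we obtain two-sided bounds only, and we do not prove that the ratio of Hausdorff measure to length is constant.

The function $\Psi$ comes from the following estimates on the lattice.

\begin{theorem}\label{tail}
There are positive constants $c,C,C_1$ such that:
\begin{description}
\item{\rm(i)} For $\lambda\ge C$ and $r\ge\lambda^C$,
$$e^{-C\Phi(\lambda)}\le\PP\big(|B_U(0,r)|\ge\lambda r^D\big)\le e^{-c\Phi(\lambda)}.$$
\item{\rm(ii)} Almost surely,
$$\limsup_{r\to\infty}\frac{|B_U(0,r)|}{r^D\,\Psi(\log\log r)}=C_1.$$
\end{description}
\end{theorem}

The closest earlier results are the following. Barlow, Croydon and Kumagai \cite{BCK1} for $d=2$, and Angel, Croydon, Hernandez-Torres and Shiraishi \cite{ACHS} for $d=3$, proved that $\T$ has Hausdorff dimension $D$ and bounded the volume of its balls up to logarithmic factors. Iterated logarithmic fluctuations of the volume were shown to occur in \cite{BCK2} and \cite{SW}, by forcing the tree to contain comb-shaped patterns. That construction gives the exponent $1/5$ in the plane, whereas the true exponent is $2/5$. The scaling limit of three-dimensional loop-erased random walk has dimension $\beta$ \cite{Sh2}, and its Minkowski content was constructed in \cite{HLS}. The planar counterpart of Theorem \ref{branch} belongs to the recent determination of the exact gauge of SLE \cite{OA,Z}, which suggests the form of $g$. For the Brownian sphere, the analogue of Theorem \ref{tree} is due to Le Gall \cite{LG}.

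Two tools replace the branching property. The first is the negative association theorem of Feder and Mihail \cite{FM}. The presence of an atypical path in a given box is an increasing event, and so Peierls arguments apply to such paths. The second is a growth estimate (Lemma \ref{grow}). If a known part of the tree contains a full cube, then with probability bounded below it absorbs a larger cube by short local branches. We use this to build a hierarchy of fast routes that brings a large cube close to the origin. The cost comes from the top of the hierarchy if $D>d-1$, from the bottom if $D<d-1$, and from all levels if $D=d-1$.

Section 2 lists the known facts that we use. Sections 3 and 4 give the upper and lower estimates for balls and prove Theorem \ref{tail}. Theorem \ref{tree} is proved in Section 5, and Theorem \ref{branch} in Section 6.

\section{Preliminaries about uniform spanning trees}

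We use the supremum norm $|\cdot|$ on $\R^d$, and we set $\Lambda(x,n)=\{y\in\Z^d:|y-x|\le n\}$ and $\Lambda(n)=\Lambda(0,n)$. Paths are self-avoiding, and $|\gamma|$ is the length of the path $\gamma$. The diameter of a path refers to the norm. The positive constants $c,C$ may change from line to line.

Let $G$ be a finite box and let $U_G$ be its uniform spanning tree. For a nonempty set $A$ of vertices, let $F_A$ be uniform among the spanning forests of $G$ in which each component contains exactly one vertex of $A$. The {\it branch} of $x$ is its path to $A$ in $F_A$. Wilson's algorithm \cite{W1} generates the branches one after another by loop-erased random walks. We view forests as sets of edges. The following properties are classical \cite{FM,BLPS,Ly}.

\begin{description}
\item{(P1)} If $f_1,\dots,f_k\ge0$ depend on disjoint finite sets of edges, and are all increasing or all decreasing, then $\E\prod_i f_i(U)\le\prod_i\E f_i(U)$.
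\item{(P2)} If $A\subset A'$, there is a coupling in which $F_{A'}\subset F_A\subset U_G$.
\item{(P3)} Given that $U_G$ contains a tree with vertex set $A$, its other edges are distributed as $F_A$.
\end{description}

We need two quantitative estimates. For $n\ge1$, $r>0$ and $\lambda\ge1$,
\begin{align}
\PP\big(\Lambda(n)\not\subset B_U(0,\lambda n^\beta)\big)&\le C\lambda^{-c},\label{in1}\\
\PP\big(|B_U(0,r)|\le\lambda^{-1}r^D\big)&\le C\exp(-\lambda^c).\label{in2}
\end{align}
For $d=2$, see Theorems 1.1 and 1.2 of \cite{BM2}, combined with \cite{Law}. For $d=3$, see Sections 4 and 5 of \cite{ACHS}.

Fix a sequence $\delta\to0$ along which the rescaled trees converge in law to $\T$. By (\ref{in1}), the variables $\delta^\beta\max\{d_U(0,x):x\in\Lambda(R/\delta)\}$ are tight for each integer $R$. We pass to a subsequence and use Skorokhod's theorem, with one copy of $U$ for each $\delta$. We may then assume that the following holds a.s. These variables stay bounded as $\delta\to0$. All the trees are isometrically embedded in one metric space with compact closed balls. In that space the trees converge in the local Hausdorff sense, the roots converge, and the measures converge vaguely. Finally, $\delta x_\delta\to\phi(\sigma)$ whenever $x_\delta\to\sigma$.

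It follows that $\phi$ is proper and maps $\m$ to Lebesgue measure. Also, the path between two convergent sequences of vertices converges uniformly to the corresponding arc, since geodesics in $\T$ are unique.

We transfer estimates to $\T$ by Fatou's lemma: if an event for $\T$ forces discrete events $E_\delta$ for all small $\delta$, its probability is at most $\liminf\PP(E_\delta)$. For instance, apply (\ref{in1}) to a cube of radius $s/\delta$ around $z/\delta$ and let $s\to0$. This shows that a fixed $z\in\R^d$ has a.s.\ at most one preimage. By Fubini's theorem, a.s.,
\begin{equation}\label{inj}
{\rm Leb}\{z\in\R^d:\#\phi^{-1}(z)>1\}=0.
\end{equation}

\section{Upper estimates for balls}

For an integer $n\ge1$, we call the points of $n\Z^d$ {\it $n$-sites}. The {\it cell} of such a site $z$ is $z+\{0,\dots,n-1\}^d$, and its {\it block} is $\Lambda(z,2n)$. Distinct sites that are congruent modulo $5n$ have disjoint blocks. An {\it $n$-animal} is a finite set of $n$-sites that is connected for the relation $|z-z'|=n$. There is a constant $a$ such that at most $a^m$ animals with $m$ sites contain a given site. If $W$ is a finite connected subset of $\Z^d$, the set $S_n(W)$ of sites whose cells meet $W$ is an animal.

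Suppose that sites are marked according to the translates of an increasing event, which has probability $p$ and depends only on the edges of the block. Say that an animal is marked if at least half of its sites are. By (P1), the probability that a given site belongs to a marked animal with $m$ sites is at most
\begin{equation}\label{animal}
(2a)^m\,p^{m/250}.
\end{equation}
This is at most $e^{-m}$ if $p\le p_0:=(2e^2a)^{-500}$. Similarly, let $\xi_z$ be the translates of a nonnegative increasing function of the edges of the block. H\"older's inequality over the $5^d$ congruence classes and (P1) give, for any finite set $S$ of sites,
\begin{equation}\label{chernoff}
\PP\Big(\sum_{z\in S}\xi_z>t\Big)\le\exp\Big(-5^{-d}\big(t-|S|\log\E e^{\xi_0}\big)\Big).
\end{equation}

Call an $n$-site {\it $\eta$-fast} if its block contains a path of $U$ of length at most $\eta n^\beta$ whose endpoints are at distance at least $n$. This is an increasing event. Let $p(\eta)$ be the supremum over $n$ of its probability.

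We claim that $p(\eta)\to0$ as $\eta\to0$. Otherwise the probability stays bounded below along sequences $\eta_j\to0$ and $n_j$, and necessarily $n_j\to\infty$. Take a scaling limit along a subsequence of $\delta=1/n_j$. With positive probability it has two points at distance $0$ with different images under $\phi$, which is absurd.

If a path $\gamma$ has diameter at least $2n$ and $z\in S_n(\gamma)$, then $\gamma$ has a subpath in the block of $z$ with endpoints at distance $n$. So for such a path in $U$, at most $5^d|\gamma|/(\eta n^\beta)$ sites of $S_n(\gamma)$ fail to be $\eta$-fast. In particular, if
\begin{equation}\label{short}
|S_n(\gamma)|\ge m\quad\text{and}\quad|\gamma|\le\eta\,m\,n^\beta/250,
\end{equation}
then every animal with $m$ sites contained in $S_n(\gamma)$ is $\eta$-fast. We now fix $\eta\in(0,1)$ with $p(\eta)\le p_0$, and we say fast for $\eta$-fast.

\begin{proposition}\label{disp}
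For integers $n\ge1$ and real $L\ge1$,
$$\PP\big(\exists x\in\Lambda(n):B_U(x,n^\beta)\not\subset\Lambda(x,Ln)\big)\le C\exp(-cL^{\beta/(\beta-1)}).$$
\end{proposition}

\proof We may assume that $L$ is large, and that $L\le n^{\beta-1}$ since the event is otherwise empty. Set $\ell=\lceil n(500/(\eta L))^{1/(\beta-1)}\rceil$ and $m=\lfloor Ln/\ell\rfloor$, so that $m\asymp L^{\beta/(\beta-1)}$. A path of length at most $n^\beta$ and diameter at least $Ln$ satisfies (\ref{short}) at scale $\ell$. The site of its starting point therefore belongs to a fast $\ell$-animal with $m$ sites. The number of possible starting sites is polynomial in $L$, and (\ref{animal}) completes the proof. \cq

The next lemma makes (\ref{in2}) uniform in the center of the ball.

\begin{lemma}\label{small}
For $n\ge1$ and $\varepsilon\in(0,1)$,
$$\PP\big(\exists x\in\Lambda(n):|B_U(x,n^\beta)|\le\varepsilon n^d\big)\le C\exp(-\varepsilon^{-c}).$$
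\end{lemma}

\proof Take $\varepsilon<1/8$ and let $x$ be such a vertex. Put $r_j=2^{-j}n^\beta$ and $V_j(y)=|B_U(y,r_j)|$. Choose $j\ge0$ minimizing $16^jV_j(x)$. Then $V_{j+1}(x)\ge V_j(x)/16$. Moreover, since $D<3$, every $y\in B_U(x,r_{j+1})$ satisfies
$$V_{j+1}(y)\le V_j(x)\le16^{-j}\varepsilon n^d\le8\varepsilon2^{-j}r_{j+1}^D.$$
The sum of $1/V_{j+1}(y)$ over these $y$ is at least $1/16$. By Proposition \ref{disp}, they all lie in $\Lambda(2n/\varepsilon)$ outside an event of probability $Ce^{-c/\varepsilon}$. Markov's inequality bounds the remaining probability by
$$C(n/\varepsilon)^d\sum_{j\ge0}\E\big[V_{j+1}(0)^{-1};\ V_{j+1}(0)\le8\varepsilon2^{-j}r_{j+1}^D\big].$$
By (\ref{in2}), this is at most $C\varepsilon^{-d}\sum_j2^{jD}\exp(-(2^j/\varepsilon)^c)$. \cq

\begin{proposition}\label{vol}
For $n\ge1$ and all large $\lambda$,
$$\PP\big(\exists x\in\Lambda(n):|B_U(x,n^\beta)|\ge\lambda n^d\big)\le Ce^{-c\Phi(\lambda)}.$$
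\end{proposition}

\proof Let $W=B_U(x,n^\beta)$ be such a ball. It contains a point at distance at least $c\lambda^{1/d}n$ from $x$. Proposition \ref{disp} thus gives the bound $C\exp(-c\lambda^{1/(d-D)})$.

Next take $\ell=\lceil2/\eta\rceil n$. The animal $S_\ell(W)$ has at least $c\lambda$ sites. They are all fast, since $W$ has diameter at least $2\ell$ and paths in $W$ have length at most $2n^\beta\le\eta\ell^\beta$. So (\ref{animal}) gives the bound $Ce^{-c\lambda}$.

It remains to treat the case $d=3$, $\beta=3/2$, where we must add the costs of many scales. The event is empty unless $\lambda\le27n^{3/2}$. By Proposition \ref{disp}, we may assume that $W\subset\Lambda(2\lambda n)$. Let $b$ be a large integer, chosen below, and set
$$J=\Big\lfloor\frac{\log\lambda}{10\log b}\Big\rfloor,\qquad R_j=b^jn\quad(1\le j\le J).$$
Let $W'$ be the set of $y\in W$ with $|y-x|>2R_J$, so that $|W'|\ge\lambda n^3/2$. For $y\in W'$, follow the path from $y$ to $x$. Let $\gamma_{y,j}$ be its portion between the first visits at distances $R_j$ and $2R_j$ from $y$. For at least half of the indices $j$,
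\begin{equation}\label{quick}
|\gamma_{y,j}|\le2n^{3/2}/J.
\end{equation}
Hence there is a set $\mathcal J$ of at least $J/4$ indices $j$ for which (\ref{quick}) holds for at least a quarter of the points of $W'$. For $j\in\mathcal J$, we can select $k_j$ of these points at mutual distances greater than $6R_j$, where we set
$$k_j=\Big\lceil\frac{\lambda b^{-3j}}{8\cdot13^3}\Big\rceil,\qquad
\ell_j=\Big\lceil n\Big(\frac{1000}{\eta Jb^j}\Big)^2\Big\rceil,\qquad m_j=\lfloor R_j/\ell_j\rfloor.$$
For large $\lambda$, each rounding changes the value by a factor at most $2$. Thus $m_j\asymp J^2b^{3j}$ and $k_jm_j\asymp\lambda J^2$. By (\ref{short}), the selected paths yield $k_j$ disjoint fast $\ell_j$-animals, each with $m_j$ sites.

We now make the different scales disjoint. If $i>j$, an animal at level $i$ is traversed by a polygonal line of length at most $2R_i$. Its blocks therefore meet at most $CR_i/\ell_j$ blocks at level $j$. Summing over the animals at all levels $i>j$ gives at most
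$$C\sum_{i>j}k_iR_i/\ell_j\le C'b^{-2}k_jm_j$$
blocks, where $C'$ is an absolute constant. Fix $b$ with $C'b^{-2}\le1/4$. Discard the corresponding sites at level $j$, and keep the largest congruence class among the remaining fast sites. With $M=\sum_{j\in\mathcal J}k_jm_j$, we obtain at least $M/500$ fast sites whose blocks are pairwise disjoint.

For each animal at level $j$ there are at most $\lambda^5\le e^{m_j}$ choices of a starting site, $a^{m_j}$ shapes and $2^{m_j}$ choices of the retained sites. By (P1), the probability for a given $\mathcal J$ is at most $(2ea)^Mp_0^{M/500}=e^{-M}$. Since $M\ge c\lambda J^3$ and there are at most $2^J$ sets $\mathcal J$, the result follows. \cq

\section{Lower estimates for balls}

The next estimate is uniform in the set $A$, which will allow us to iterate it.

\begin{lemma}\label{grow}
There are an integer $M\ge10$ and constants $K,c_0>0$ with the following property. Let $n\ge1$, let $G\supset\Lambda(x,2Mn+1)$ be a box, and let $\Lambda(x,n)\subset A\subset G$. With probability at least $c_0$, the branches in $F_A$ of all vertices of $\Lambda(x,9n)$ lie in $\Lambda(x,2Mn)$ and have length at most $Kn^\beta$.
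\end{lemma}

\proof Take $x=0$. By (\ref{in1}) and Proposition \ref{disp}, we can fix $M$ so that, for every $n$,
\begin{equation}\label{local}
\PP\big(\text{all paths of $U$ between vertices of $\Lambda(9n)$ lie in $\Lambda(Mn)$}\big)\ge3/4.
\end{equation}
Put $Q=\Lambda(n)$ and $\partial=G\setminus\Lambda(2Mn)$. We first find $c_0\in(0,1/8)$ such that
\begin{equation}\label{annulus}
\PP\big(\text{no path of $F_{Q\cup\partial}$ joins $\Lambda(9n)$ to $\partial$}\big)\ge2c_0.
\end{equation}
This probability does not depend on $G$, so we may take $G$ very large. In the coupling $F_Q\subset U_G$, the branch of a vertex of $\Lambda(9n)$ is a path of $U_G$ between two vertices of $\Lambda(9n)$. By (\ref{local}), the union of these branches lies in $\Lambda(Mn)$ with probability at least $1/2$.

Let $w\subset\Lambda(Mn)$ be a possible value of this union, and let $W$ be its set of vertices outside $Q$. Both for $F_Q$ and for $F_{Q\cup\partial}$, the union equals $w$ exactly when the forest contains $w$. Let $Z(B)$ be the number of possible values of $F_B$. By the matrix-tree theorem (see \cite{LL}, Chapter 9),
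$$Z(B)=\exp\big(-\mu(\text{loops avoiding }B)\big)\prod_{v\notin B}\deg v,$$
where $\mu$ is the random walk loop measure of $G$. Therefore
\begin{align}
\frac{\PP(w\subset F_{Q\cup\partial})}{\PP(w\subset F_Q)}
&=\frac{Z(Q\cup W\cup\partial)\,Z(Q)}{Z(Q\cup\partial)\,Z(Q\cup W)}\nonumber\\
&=\exp\big(-\mu(\text{loops avoiding $Q$ and meeting $W$ and $\partial$})\big).\label{ratio}
\end{align}

To bound this loop measure, replace $W$ by $\Lambda(Mn)$. Run the walk on $G$ from $y\in\Lambda(Mn)$ until its first return to $\Lambda(Mn)$ after a visit to $\partial$. Let $P(y,y')$ be the probability that it ends at $y'$ and avoids $Q$. Sorting loops by their number of round trips gives the bound $\sum_{k\ge1}k^{-1}{\rm tr}\,P^k$.

The row sums of $P$ are at most $1-c$, because the walk hits $Q$ before $\partial$ with probability bounded below. By Harnack's inequality in $\Lambda(2Mn)$, we also have $P(y,y')\le C\pi(y')$, where $\pi$ is the law of the endpoint for the unkilled walk from $0$. Hence ${\rm tr}\,P^k\le C(1-c)^{k-1}$. The ratio (\ref{ratio}) is thus bounded below, uniformly in $n$, $G$ and $w$. Summing over $w$ gives (\ref{annulus}).

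By (P2), (\ref{annulus}) also holds for $F_{A\cup\partial}$. The existence of a path in $\Lambda(2Mn)$ longer than $Kn^\beta$ is an increasing event. By (P2), letting $G$ increase to $\Z^d$, its probability for $F_{A\cup\partial}$ is at most its probability for $U$. By (\ref{in1}), the latter is at most $c_0$ if $K$ is large. This proves the assertion for $F_{A\cup\partial}$.

Finally, run Wilson's algorithm for $F_{A\cup\partial}$ from the vertices of $\Lambda(9n)$. On the event just obtained no walk meets $\partial$, so the same walks produce the same branches in $F_A$. \cq

For an integer $I\ge1$, set
$$\Sigma_I=\sum_{j=0}^I2^{j(1+D-d)},\qquad\lambda_I=2^{dI}\,\Sigma_I^{-D}.$$
In the three cases of the definition of $\Phi$, the order of $\Sigma_I$ is respectively $2^{I(1+D-d)}$, $I$ and $1$. In the first case, $\lambda_I\asymp2^{I(1+D)(d-D)}$. In all cases $\log\lambda_I\asymp I$ for large $I$, and
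\begin{equation}\label{asymp}
\lambda_{I+1}\asymp\lambda_I,\qquad 2^{dI}\Sigma_I\asymp\Phi(\lambda_I).
\end{equation}

\begin{proposition}\label{build}
There is a constant $C_2\ge1$ with the following property. Let $n$ be a positive multiple of $8^I$, and let $t_0$ be a lattice tree with $0\in t_0\subset\Lambda(8^{-I}n)$. Given that $t_0\subset U$, the following event has probability at least $\exp(-C_22^{dI}\Sigma_I)$: every vertex of $\Lambda(2^In)$ is joined to $t_0$ by a path of $U$ that lies in $\Lambda(C_22^In)$ and has length at most $C_2\Sigma_In^\beta$.
\end{proposition}

\proof The event is local, so it suffices to work with $U_G$ for all large boxes $G$. We grow a tree $t$, starting from $t_0$, by revealing the paths from prescribed vertices to the current tree. At each step, the event that the revealed tree has a given possible value is just the event that $U_G$ contains that tree. Thus (P3) applies. Call {\it depth} the largest distance in $t$ from a vertex to $t_0$.

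Suppose that $S$ is a finite set of $\ell$-sites and that $t$ contains $\Lambda(x,\ell)$ for all $x\in S$. A {\it round} consists in applying Lemma \ref{grow} to each $x\in S$ in turn, one congruence class modulo $(4M+1)\ell$ after another. It succeeds with conditional probability at least $c_0^{|S|}$, and $t$ then contains all the cubes $\Lambda(x,9\ell)$. Within a class, the new branches for different centers lie in disjoint cubes, so they cannot attach to one another. A successful round therefore increases the depth by at most $(4M+1)^dK\ell^\beta$.

For $0\le j\le I$, set
$$\Gamma_j=2^jn\Z^d\cap\Lambda(2^In),\qquad n_j=2^{-\lfloor Dj\rfloor}n,\qquad m_j=2^jn/n_j,$$
and put $\Gamma_{I+1}=\{0\}$. Since $D<3$, the $n_j$ are integers and $n_{j-1}\le8n_j$.

We begin by revealing the branches from $\Lambda(n_I)$. In the coupling (P2), they are paths of $U_G$ between vertices of $\Lambda(n_I)$. By (\ref{local}) and (\ref{in1}), with probability at least $1/2$ they lie in $\Lambda(Mn_I)$ and have length at most $Cn_I^\beta$.

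We then perform stages $j=I,I-1,\dots,0$. At the start of stage $j$, the tree contains $\Lambda(z,n_j)$ for all $z\in\Gamma_{j+1}$. For each $z'\in\Gamma_j$, choose $z\in\Gamma_{j+1}$ with $|z-z'|\le2^jn$. Perform $m_j$ rounds at scale $n_j$, using in round $i$ the centers
$$z+\frac{i-1}{m_j}(z'-z),\qquad z'\in\Gamma_j.$$
These are $n_j$-sites, and they move by at most $n_j$ from one round to the next. So each successful round provides the cubes needed for the next one. After the last round, $t$ contains $\Lambda(z',8n_j)$ for all $z'\in\Gamma_j$, and the next stage can start.

If all rounds succeed, then $\Lambda(2^In)\subset t\subset\Lambda(2^In+2Mn)$. The total number of centers is at most
$$\sum_{j=0}^Im_j|\Gamma_j|\le C\sum_{j=0}^I2^{j(1+D)}2^{d(I-j)}=C\,2^{dI}\Sigma_I.$$
Since $D\beta=d$, the final depth is at most $C\sum_jm_jn_j^\beta\le C\Sigma_In^\beta$. \cq

For large $k$, let $I(k)$ be the largest $I$ with $C_22^{dI}\Sigma_I\le\frac14\log k$. With this choice the probability in Proposition \ref{build} is at least $k^{-1/4}$, and (\ref{asymp}) gives
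\begin{equation}\label{Ik}
\lambda_{I(k)}\asymp\Psi(\log k).
\end{equation}

\noindent{\bf Proof of Theorem \ref{tail}.} The upper bound in (i) follows from Proposition \ref{vol}. For the lower bound, let $I$ be minimal with $\lambda_I\ge C'\lambda$, where $C'$ is a large constant. Let $n$ be the largest multiple of $8^I$ with $C_2\Sigma_In^\beta\le r$. It is positive if $r\ge\lambda^C$. On the event of Proposition \ref{build} with $t_0=\{0\}$,
$$|B_U(0,r)|\ge(2^In)^d\ge c\lambda_Ir^D\ge\lambda r^D.$$
Now use (\ref{asymp}).

The limsup in (ii) does not depend on the center of the balls. It is therefore a.s.\ constant, because $U$ is ergodic under translations \cite{BLPS}. It is finite by (i) and the Borel-Cantelli lemma along $r=2^j$.

To see that it is positive, put $n_k=2^{k^2}$ and $r_k=2C_2\Sigma_{I(k)}n_k^\beta$. Let $t_k$ be the subtree of $U$ spanned by $\Lambda(2^{I(k)}n_k)$. By (\ref{in1}), Proposition \ref{disp} and the Borel-Cantelli lemma, a.s.\ for all large $k$,
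\begin{equation}\label{past}
t_k\subset B_U(0,(2^kn_k)^\beta)\cap\Lambda(8^{-I(k+1)}n_{k+1}).
\end{equation}
Both (\ref{past}) and the event $E_k=\{t_k\subset B_U(0,r_k)\}$ are determined by $t_k$. On (\ref{past}), Proposition \ref{build} gives $\PP(E_{k+1}\mid t_k)\ge(k+1)^{-1/4}$. By the conditional Borel-Cantelli lemma, $E_k$ occurs infinitely often. On $E_k$ we have $|B_U(0,r_k)|\ge c\lambda_{I(k)}r_k^D$. Since $\log\log r_k\asymp\log k$, (\ref{Ik}) completes the proof. \cq

\section{The Hausdorff measure of the tree}

A {\it cube of generation $k$} is a closed dyadic cube of side $2^{-k}$ in $\R^d$. We start with some rough uniform bounds.

\begin{lemma}\label{rough}
There is a constant $C_3$ such that a.s., for every $R$ and all large $k$:
\begin{description}
\item{\rm(i)} If $|\phi(\sigma)|\le R$ and $d_\T(\sigma,\tau)\le2^{-k\beta}$, then $|\phi(\sigma)-\phi(\tau)|\le k2^{-k}$.
\item{\rm(ii)} If $Q\subset[-R,R]^d$ has diameter at most $k^32^{-k}$, then $\phi^{-1}(Q)$ is covered by $k^{C_3}$ balls of radius $2^{-k\beta}$. In particular, an arc contained in $\phi^{-1}(Q)$ has length at most $2k^{C_3}2^{-k\beta}$.
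\end{description}
\end{lemma}

\proof Apply Proposition \ref{disp}, with $n\sim2^{1-k}/\delta$ and $L=k/3$, around $O(2^{dk})$ points. Since $\beta/(\beta-1)>1$, the resulting bounds are summable in $k$, and (i) follows.

In the same way, Lemma \ref{small} shows that every open ball of radius $2^{-k\beta}/2$ centered in $\phi^{-1}([-R,R]^d)$ has mass at least $k^{-C}2^{-kd}$. Take a maximal $2^{-k\beta}$-separated subset of $\phi^{-1}(Q)$. The balls of radius $2^{-k\beta}/2$ around its points are disjoint. By (i), and because $\phi$ maps $\m$ to Lebesgue measure, their total mass is at most $(3k^3)^d2^{-kd}$. This gives (ii). \cq

\noindent{\bf Proof of Theorem \ref{tree}.} Let $\nu$ be the image of $\hm$ under $\phi$. We show in turn that $\nu$ is nonzero, that it has a bounded density, and that this density is a deterministic constant.

\medskip\noindent{\bf Lower bound.} Fix $z\in\R^d$. Proposition \ref{vol} gives, for $r>0$ and large $\lambda$,
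$$\PP\big(\exists\sigma\in\phi^{-1}(z):\m(B(\sigma,r))>\lambda r^D\big)\le Ce^{-c\Phi(\lambda)},$$
where $B(\sigma,r)$ is the open ball of $\T$. Take $r=2^{-j}$ and $\lambda=C'\Psi(\log j)$ with $C'$ large. By the Borel-Cantelli lemma and Fubini's theorem, a.s.,
$$\limsup_{j\to\infty}\frac{\m(B(\sigma,2^{-j}))}{h(2^{-j})}\le C\quad\text{for $\m$-a.e. }\sigma.$$
The Rogers-Taylor density theorem, in the version for compact metric spaces given in Lemma 2.1(i) of \cite{DLG}, turns such a bound into $\hm\ge c\,\m$.

\medskip\noindent{\bf Upper bound.} Let $Q$ be a cube of generation $k$, and let $I=I(k)$. For small $\delta$, choose a multiple $n$ of $8^I$ with $2^{-k}\le\delta2^In\le2^{1-k}$. Let $E_Q$ be the event of Proposition \ref{build} with $t_0=\{0\}$, translated to a vertex nearest to the center of $\delta^{-1}Q$. If $E_Q$ holds for infinitely many $\delta$, then
\begin{equation}\label{compress}
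\diam\phi^{-1}(Q)\le s_k:=2^{1+\beta}C_2\,2^{-k\beta}\lambda_I^{-1/D}.
\end{equation}
Call $Q$ {\it compressed} when (\ref{compress}) holds. By (\ref{Ik}), there is a constant $C_4$ such that $h(s_k)\le C_42^{-kd}$.

We use the generations $k=i^2$. A cube of generation $(i-1)^2$ contains $N_i=2^{d(2i-1)}$ cubes of generation $i^2$. For large $i$, we can select $cN_i$ of them whose events $E_Q$ depend on disjoint sets of edges. These events are increasing and have probability at least $i^{-1/2}$. Applying (P1) to the functions $\exp(-\mathbf 1_{E_Q})$, we see that at least $ci^{-1/2}N_i$ of them occur, except with probability $\exp(-ci^{-1/2}N_i)$. This bound remains summable after multiplication by $2^{di^2}$. Hence a.s., in any bounded region and for all large $i$, every cube of generation $(i-1)^2$ has a proportion at least $ci^{-1/2}$ of compressed subcubes of generation $i^2$.

Fix a dyadic cube $Q_0$ and a large $i_0$. Select its compressed subcubes of generation $i_0^2$. In the other subcubes, select the compressed cubes of generation $(i_0+1)^2$, and continue up to generation $k=i^2$. The selected cubes have disjoint interiors, so their preimages contribute at most $C_4{\rm Leb}(Q_0)$ to the Hausdorff sum.

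The cubes that remain have total volume $O(e^{-c\sqrt i})$. By Lemma \ref{rough}(ii), their preimages can be covered by small balls at cost $O(i^Ce^{-c\sqrt i})$. Let $i\to\infty$ and then $i_0\to\infty$. We get $\nu(Q_0)\le C_4{\rm Leb}(Q_0)$, and so
\begin{equation}\label{ac}
\nu\le C_4\,{\rm Leb}\quad\text{a.s.}
\end{equation}

\noindent{\bf The constant.} For a closed cube $Q$ and $0<\varepsilon'<\varepsilon$, set
$$X(Q)=\min\sum_ih\big(\varepsilon'+\delta^\beta\diam_U(A_i)\big).$$
Here $\diam_U$ is the diameter for $d_U$, and the minimum is over partitions $(A_i)$ of $\Z^d\cap\delta^{-1}Q$ with $\delta^\beta\diam_U(A_i)<\varepsilon$. We claim that a.s.
\begin{equation}\label{approx}
\lim_{\varepsilon\to0}\limsup_{\varepsilon'\to0}\limsup_{\delta\to0}|X(Q)-\nu(Q)|=0.
\end{equation}
Indeed, the compact set $\phi^{-1}(Q)$ has a finite cover by sets of diameter less than $\varepsilon$ with cost at most $\nu(Q)+\varepsilon$. As $\delta\to0$, all vertices of $\delta^{-1}Q$ become uniformly close to $\phi^{-1}(Q)$. This cover thus induces a discrete partition, which gives the upper bound on $X(Q)$. Conversely, when $X(Q)$ stays bounded, so does the number of sets in an optimal partition, since each costs at least $h(\varepsilon')$. Subsequential limits of these sets cover the preimage of the interior of $Q$. As $\nu(\partial Q)=0$ by (\ref{ac}), the lower bound follows.

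By (\ref{approx}), given finitely many cubes, we can let $(\varepsilon,\varepsilon',\delta)$ tend to zero along a sequence such that $X(Q)\to\nu(Q)$ in probability for each of them.

Let $Q^+$ be a cube containing $Q$ in its interior. Define $X'(Q)$ like $X(Q)$, but compute distances using only the edges of $U$ in $\delta^{-1}Q^+$. This is a decreasing function of those edges. By Proposition \ref{disp}, $X'(Q)=X(Q)$ with probability tending to one. Apply (P1) to truncations of these variables and pass to the limit, using (\ref{ac}). For disjoint closed cubes we get
$${\rm Cov}(\nu(Q),\nu(Q'))\le0.$$
Now divide $Q$ into $N^d$ equal cubes. Each of them meets at most $3^d$ cubes of the subdivision, so
$${\rm Var}\,\nu(Q)\le3^dN^d\big(C_4N^{-d}{\rm Leb}(Q)\big)^2.$$
Letting $N\to\infty$ shows that $\nu$ is deterministic.

By translation invariance of $U$, $X(Q+z)$ is stochastically smaller than $X(Q^+)$ for any $z\in\R^d$ and small $\delta$. Thus $\nu(Q+z)\le\nu(Q^+)$. Letting $Q^+$ decrease to $Q$, we find that $\nu$ is translation invariant. So $\nu=C_0\,{\rm Leb}$, and $C_0>0$ by the lower bound.

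Finally, let $A\subset\T$ be compact. By (\ref{inj}), the sets $A$ and $\phi^{-1}(\phi(A))$ differ by a set that is null for both $\m$ and $\hm$. Hence
$$\hm(A)=C_0\,{\rm Leb}(\phi(A))=C_0\,\m(A).$$
Both measures are locally finite, so the identity extends to all Borel sets. \cq

\section{The Hausdorff measure of the branches}

In this section $d=3$. We first show that paths are rarely very dense, and then that every long path has a dense portion.

Call a vertex $v$ {\it $n$-central} if $U$ contains two paths from $v$, with only $v$ in common, that both reach distance $n$ from $v$. For an $n$-site $z$, let $Y(z,n)$ be $n^{-\beta}$ times the number of $n$-central vertices in its cell. This is an increasing function of the edges of its block.

\begin{lemma}\label{central}
If $n$ is a power of $2$ and $\lambda\ge1$, then
$$\PP(Y(0,n)>\lambda)\le C\exp(-c\lambda^{3/(3-\beta)}).$$
\end{lemma}

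\proof We first prove the weaker bound
\begin{equation}\label{weak}
\PP(Y(0,n)>\lambda)\le C\lambda^{-3}.
\end{equation}
We may assume that $\lambda$ is large and that $\lambda\le n^{3-\beta}$. Put $\ell=\lceil n\lambda^{-1/6}\rceil$ and $s=\lceil\ell^\beta\rceil$. By Proposition \ref{disp}, outside an event of probability $C\exp(-\lambda^c)$, no path of length at most $2s$ starting in the cell of $0$ travels distance $n$.

Root $U$ at $0$. Every $n$-central vertex $v$ of the cell then has a descendant $w$ with $d_U(v,w)=s$. The ball $B_U(w,s)$ lies in $\Lambda(2n)$ and consists of descendants of $v$ within distance $2s$. For vertices $v$ whose heights are congruent modulo $2s+1$, these balls are disjoint. If $Y(0,n)>\lambda$, we thus obtain $\lambda n^\beta/(2s+1)$ disjoint balls. One of them has volume at most
$$C\lambda^{-1}(n/\ell)^{3-\beta}\ell^3\le C\lambda^{-2/3}\ell^3.$$
Lemma \ref{small}, applied in $O(\lambda^{1/2})$ cubes, gives (\ref{weak}).

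Now let $L\le n$ be a power of $2$. Set $\ell_j=2^{-j}n/L$ for those $j\ge0$ for which this is an integer. The $n$-cell of $0$ splits into $8^jL^3$ cells of side $\ell_j$. Call such a cell crowded if $Y(z,\ell_j)>2^j$, and let $N_j$ be the number of crowded cells. By (\ref{weak}) and (\ref{chernoff}),
$$\PP\big(N_j>C(L^3+j)\big)\le e^{-L^3-j}.$$
An $n$-central vertex is $\ell_j$-central for every $j$, and a cell of side $1$ is never crowded. Sort the $n$-central vertices by the first $j$ at which their cell is not crowded. With probability at least $1-2e^{-L^3}$,
$$n^\beta Y(0,n)\le L^3\ell_0^\beta+\sum_{j\ge1}8N_{j-1}2^j\ell_j^\beta\le CL^{3-\beta}n^\beta,$$
where we used $\beta>1$. The resulting bound on $Y(0,n)$ is trivial when $L>n$. The lemma follows by taking $L^{3-\beta}\asymp\lambda$. \cq

\begin{lemma}\label{coil}
There are constants $C_5,c_1>0$ with the following property. Let $8\le L\le N$ be powers of $2$. Let $K_L$ be the least power of $2$ above $\exp(C_5L^3)$, and put $n=K_LN$. Call a path a {\rm coil} if its diameter is at most $14N$ and its length is at least $c_1L^{3-\beta}N^\beta$. Consider the event that $U$ has a path in $\Lambda(2n)$, with endpoints at distance at least $n$, of which no subpath is a coil. The probability of this event tends to $0$ as $L\to\infty$, uniformly in $N$.
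\end{lemma}

\proof The path $\gamma$ from $0$ to infinity in $U$ is the loop-erasure of a simple random walk. Let $\tau_R$ be the first time that $|\gamma|$ would reach $R$ in the spatial sense, that is, $\tau_R=\min\{i:|\gamma(i)|=R\}$. We first show that $\gamma[\tau_{n/16},\tau_{n/8}]$ contains a coil with probability tending to one. The half-space comparisons below follow ideas from \cite{BM1,BJ}.

Given $\omega=\gamma[0,\tau_R]$, the rest of $\gamma$ is the loop-erasure of a walk from the tip of $\omega$, conditioned never to return to $\omega$ (see \cite{LL}). Choose coordinates such that the tip is $0$ and $\omega\subset\{x_1\le0\}$. Let $H(x)$ be the probability that a walk from $x$ never visits $\omega$. Then
\begin{equation}\label{reflect}
\max_{\Lambda(m)}H\le C\,H(me_1)\quad\text{for all }m\ge1.
\end{equation}
Indeed, mirror coupling in the plane $\{x_1=2m\}$ bounds $H(y)$ by the value of $H$ at the reflected point. Harnack's inequality compares this value with $H(me_1)$.

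Let $q$ be the probability that a walk from $0$ reaches distance $N$ without returning to $\omega$. We claim that it does so through the face $\{x_1=N\}$ with probability at least $q/6$. Let $u(x)$ be the probability that an unconstrained walk from $x$ first reaches $\{|y|=N\}$ on this face. In continuous time the coordinates are independent. It follows that $u$ increases with $x_1$ and, for given $x_1$, is largest when $x_2=x_3=0$. Hence $u\le u(0)=1/6$ on $\omega\cap\Lambda(N)$. The strong Markov property at the first return to $\omega$ proves the claim.

Put $\ell=N/L$ and let $b$ be a large constant integer. Draw a self-avoiding path in $8\ell\Z^3$ as follows. It runs along the first axis from $Ne_1$ to $3Ne_1$. It then visits $m\asymp L^3$ sites of $[3N,4N]\times[0,N]^2$, ending at $4Ne_1$. Finally it runs along the axis to $bNe_1$. The {\it tube} is the $\ell$-neighborhood of this polygonal line. We ask the walk to do the following.
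\begin{enumerate}
\item It first reaches distance $N$ on the face $\{x_1=N\}$, without returning to $\omega$.
\item It goes to $\Lambda(Ne_1,\ell/2)$ inside $\Lambda(2N)\cap\{x_1>0\}$, and then to $\Lambda(bNe_1,\ell/2)$ inside the tube.
\item It never visits $\omega\cup\Lambda(6N)$ afterwards.
\end{enumerate}
The second step consists of $O(L^3)$ moves at scale $\ell$, so its probability is at least $e^{-CL^3}$. From the end of the tube, the walk hits $\Lambda(6N)$ with probability $O(1/b)$. By Harnack's inequality and (\ref{reflect}), the third step has probability at least $(c-C/b)H(bNe_1)$, with constants independent of $b$. We fix $b$ so that $C/b\le c/2$. The conditioning event has probability at most $q\max_{\Lambda(N)}H\le CqH(bNe_1)$. The conditioned walk therefore performs the three steps with probability at least $e^{-C'L^3}$, whatever $\omega$ is.

When it does, its trace in $\Lambda(6N)\setminus\Lambda(2N)$ lies in the tube. Its loop-erasure must then follow the tube, and it meets at least $m$ cells of side $\ell$ before leaving $\Lambda(6N)$. Call this last event a success. It is determined by $\gamma[0,\tau_{R+7N}]$.

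We can make $\lfloor K_L/112\rfloor$ successive attempts between $\tau_{n/16}$ and $\tau_{n/8}$. With $C_5=2C'$, one of them succeeds with probability tending to one. If the successful portion is shorter than $\eta_1m\ell^\beta/250$, then by (\ref{short}) there is an $\eta_1$-fast $\ell$-animal with $m$ sites in $\Lambda(n)$. By (\ref{animal}), this has probability at most
$$C(K_LL)^3(2a)^mp(\eta_1)^{m/250},$$
which tends to $0$ if $\eta_1$ is a small enough constant. Since $m\ell^\beta\asymp L^{3-\beta}N^\beta$, the assertion about $\gamma$ holds for a suitable $c_1$.

It remains to treat all paths at once. Fix $\varepsilon>0$. By Proposition \ref{disp} and Lemma \ref{small}, there are $t,v>0$ such that the following holds with probability at least $1-\varepsilon$ for large $n$. For every $x_0\in\Lambda(2n)$, the ball $B_U(x_0,tn^\beta)$ lies in $\Lambda(x_0,n/40)$ and has at least $vn^3$ vertices.

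A path as in the statement contains a subpath $\pi$ directed towards infinity, with endpoints at distance at least $n/2$. Let $x_0$ be its starting point and let $x\in B_U(x_0,tn^\beta)$. The path from $x$ to infinity merges with $\pi$ inside this ball. Its portion between the first visits at distances $n/16$ and $n/8$ from $x$ is then a subpath of $\pi$, and so contains no coil. The assertion proved above thus fails at $vn^3$ vertices $x\in\Lambda(3n)$. By translation invariance and Markov's inequality, this has probability tending to $0$. \cq

\noindent{\bf Proof of Theorem \ref{branch}.} It suffices to treat arcs whose images lie in $(-R,R)^3$, for a fixed $R\ge1$. We write $|\gamma|$ also for the length of an arc. For $\delta\le2^{-k}$, let $n_k$ be the power of $2$ with $2^{-k}\le\delta n_k<2^{1-k}$. All animals below are required to have a site in $\Lambda(2R/\delta)$.

\medskip\noindent{\bf Lower bound.} Call an $n_k$-cell heavy if $Y(z,n_k)>C_6(\log k)^{1-\beta/3}$. Let $\xi_z=Y(z,n_k)$ for heavy cells and $\xi_z=0$ otherwise. By Lemma \ref{central}, we can choose $C_6$ such that $\E e^{\xi_0}\le1+k^{-6}$ for large $k$.

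A cell of side $k^2n_k$ consists of $k^6$ cells of side $n_k$. By (\ref{animal}) and (\ref{chernoff}), the following holds with probability at least $1-2^{-k}$ for large $k$. No $k^2n_k$-animal with $m\ge k^2$ sites is fast, and the sum of the $\xi_z$ over the small cells that such an animal contains is at most $Cm$.

On this event, (\ref{short}) shows that a path $\gamma$ of $U$ in $\Lambda(R/\delta)$ meets at most $k^2+C|\gamma|(k^2n_k)^{-\beta}$ large cells. If it meets fewer than $k^2$, we enlarge its animal. In either case, $\delta^\beta$ times the number of its $n_k$-central vertices in heavy cells is at most
\begin{equation}\label{heavy}
Ck^{-2}(1+\delta^\beta|\gamma|).
\end{equation}
By Fatou's lemma, a.s.\ there is $k_0$ such that, for infinitely many $\delta$, this holds for all $k\ge k_0$ with $2^{-k}\ge\delta$.

Let $\gamma$ be an arc of $\T$ and let $\gamma'$ be a closed subarc of its interior. Approximate them by discrete paths $\gamma'_\delta\subset\gamma_\delta$. By Lemma \ref{rough}(ii), $\phi$ is not constant on any nontrivial arc. So if $k_1\ge k_0$ is large and $\delta$ is small, all vertices of $\gamma'_\delta$ are $n_k$-central for $k\ge k_1$.

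Cover $\phi(\gamma')$ by finitely many open sets $O_i$ with $2^{-k(i)-1}<\diam O_i\le2^{-k(i)}$ and $k(i)\ge k_1$. For small $\delta$, the sets $\delta^{-1}O_i$ cover $\gamma'_\delta$, and each meets at most eight $n_{k(i)}$-cells. We count the vertices in heavy cells by (\ref{heavy}), and the others by the definition of a heavy cell. In the limit,
$$|\gamma'|\le C\,\frac{1+|\gamma|}{k_1}+C\sum_ig(\diam O_i).$$
Letting $k_1\to\infty$ and then $\gamma'\uparrow\gamma$ gives $|\gamma|\le C\,\gm(\phi(\gamma))$.

\medskip\noindent{\bf Upper bound.} Put $t_k=12k^{C_3}2^{-k\beta}$. We claim that a.s., for all large $k$, every arc of length $t_k$ contains subarcs $\gamma_i$ with disjoint interiors such that
\begin{equation}\label{porous}
\diam\phi(\gamma_i)\le28\cdot2^{-k},\qquad|\gamma_i|\ge c\,g(2^{-k}),\qquad\sum_i|\gamma_i|\ge k^{-1/4}t_k.
\end{equation}
We apply Lemma \ref{coil} with $N=n_k$ and with the largest $L$ such that $K_L\le k^{1/10}$. Then $L^3\asymp\log k$. Put $n=K_LN$, and mark an $n$-site if the translate of the event of that lemma occurs. This event is increasing, and its probability is at most $p_0$ for large $k$.

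By (\ref{animal}), (\ref{chernoff}) and Lemma \ref{central}, the following holds with probability at least $1-2^{-k}$. No $n$-animal $S$ with $m\ge k^2$ sites is marked, and each satisfies $\sum_{z\in S}Y(z,n)\le Cm$. Hence a.s., for each large $k$, this holds for infinitely many $\delta$.

Take an arc of length $t_k$ and a discrete approximation $\gamma_\delta$. By Lemma \ref{rough}(ii), the first and last quarters of $\gamma_\delta$ have diameter greater than $k^2n$. So $m=|S_n(\gamma_\delta)|\ge k^2$, and the vertices of the middle half are $n$-central. It follows that $|\gamma_\delta|\le Cmn^\beta$.

At least $m/250$ sites of $S_n(\gamma_\delta)$ are unmarked and have disjoint blocks. Each of these blocks contains a coil of $\gamma_\delta$. The total length of these coils is at least
$$c\,mN^\beta\ge c\,K_L^{-\beta}|\gamma_\delta|\ge k^{-1/4}|\gamma_\delta|.$$
Their number stays bounded as $\delta\to0$, and subsequential limits give (\ref{porous}).

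Now fix an arc $\gamma$ and a large $i_0$. For $i=i_0,i_0+1,\dots$, put $k=i^2$ and cut the remaining part of $\gamma$ into as many arcs of length $t_k$ as possible. From each of them remove the subarcs given by (\ref{porous}). The images of all removed subarcs contribute at most $C|\gamma|$ to the Hausdorff sum.

After stage $i$, the remainder consists of $O(2^{\beta i^2})$ arcs. Let $x_i$ be their total length. The pieces that are too short to be used at the next stage have total length $O(2^{\beta i^2}t_{(i+1)^2})=O(2^{-i})$. Thus
$$x_{i+1}\le\big(1-(i+1)^{-1/2}\big)x_i+O(2^{-i}),$$
and so $x_i=O(e^{-\sqrt i})$. Cut the remainder after stage $i$ into pieces of length at most $2^{-\beta(i+1)^2}$. By Lemma \ref{rough}(i), their images contribute $O(i^C(x_i+2^{-i}))$, which tends to $0$. Letting $i\to\infty$ and then $i_0\to\infty$ gives $\gm(\phi(\gamma))\le C|\gamma|$. \cq

\begin{thebibliography}{99}
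\bibitem{ACHS} O. Angel, D.A. Croydon, S. Hernandez-Torres, D. Shiraishi. Scaling limits of the three-dimensional uniform spanning tree and associated random walk. {\it Ann. Probab.} 49 (2021).
\bibitem{ANS} E. Archer, A. Nachmias, M. Shalev. The GHP scaling limit of uniform spanning trees in high dimensions. {\it Comm. Math. Phys.} 405 (2024).
\bibitem{BCK1} M.T. Barlow, D.A. Croydon, T. Kumagai. Subsequential scaling limits of simple random walk on the two-dimensional uniform spanning tree. {\it Ann. Probab.} 45 (2017).
\bibitem{BCK2} M.T. Barlow, D.A. Croydon, T. Kumagai. Quenched and averaged tails of the heat kernel of the two-dimensional uniform spanning tree. {\it Probab. Theory Related Fields} 181 (2021).
\bibitem{BJ} M.T. Barlow, A.A. J\'arai. Geometry of uniform spanning forest components in high dimensions. {\it Canad. J. Math.} 71 (2019).
\bibitem{BM1} M.T. Barlow, R. Masson. Exponential tail bounds for loop-erased random walk in two dimensions. {\it Ann. Probab.} 38 (2010).
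\bibitem{BM2} M.T. Barlow, R. Masson. Spectral dimension and random walks on the two dimensional uniform spanning tree. {\it Comm. Math. Phys.} 305 (2011).
\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres, O. Schramm. Uniform spanning forests. {\it Ann. Probab.} 29 (2001).
\bibitem{DLG} T. Duquesne, J.-F. Le Gall. The Hausdorff measure of stable trees. {\it ALEA} 1 (2006).
\bibitem{FM} T. Feder, M. Mihail. Balanced matroids. {\it Proc. 24th ACM STOC} (1992).
\bibitem{HLS} S. Hernandez-Torres, X. Li, D. Shiraishi. Sharp one-point estimates and Minkowski content for the scaling limit of three-dimensional loop-erased random walk. Preprint (2024).
\bibitem{HS} N. Holden, X. Sun. SLE as a mating of trees in Euclidean geometry. {\it Comm. Math. Phys.} 364 (2018).
\bibitem{Ken} R. Kenyon. The asymptotic determinant of the discrete Laplacian. {\it Acta Math.} 185 (2000).
\bibitem{Koz} G. Kozma. The scaling limit of loop-erased random walk in three dimensions. {\it Acta Math.} 199 (2007).
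\bibitem{Law} G.F. Lawler. The probability that planar loop-erased random walk uses a given edge. {\it Electron. Commun. Probab.} 19 (2014).
\bibitem{LL} G.F. Lawler, V. Limic. {\it Random Walk: A Modern Introduction.} Cambridge University Press (2010).
\bibitem{LG} J.-F. Le Gall. The volume measure of the Brownian sphere is a Hausdorff measure. {\it Electron. J. Probab.} 27 (2022).
\bibitem{Ly} R. Lyons. Determinantal probability measures. {\it Publ. Math. IH\'ES} 98 (2003).
\bibitem{OA} OpenAI. An explicit exact Hausdorff gauge for SLE. Preprint, github.com/openai/math (2026).
\bibitem{Pem} R. Pemantle. Choosing a spanning tree for the integer lattice uniformly. {\it Ann. Probab.} 19 (1991).
\bibitem{PR} Y. Peres, D. Revelle. Scaling limits of the uniform spanning tree and loop-erased random walk on finite graphs. Preprint (2004).
\bibitem{Sh1} D. Shiraishi. Growth exponent for loop-erased random walk in three dimensions. {\it Ann. Probab.} 46 (2018).
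\bibitem{Sh2} D. Shiraishi. Hausdorff dimension of the scaling limit of loop-erased random walk in three dimensions. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 55 (2019).
\bibitem{SW} D. Shiraishi, S. Watanabe. Volume and heat kernel fluctuations for the three-dimensional uniform spanning tree. Preprint (2022).
\bibitem{W1} D.B. Wilson. Generating random spanning trees more quickly than the cover time. {\it Proc. 28th ACM STOC} (1996).
\bibitem{W2} D.B. Wilson. Dimension of the loop-erased random walk in three dimensions. {\it Phys. Rev. E} 82 (2010).
\bibitem{Z} D. Zhan. An exact Hausdorff measure as natural length for SLE. arXiv:2610.15066 (2026).
\end{thebibliography}

\end{document}
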